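\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem{lemma}{Lemma}

\renewcommand\pmod[1]{\;(\operatorname{mod}#1)}

\begin{document}

\title[A short proof of ``divergent'' supercongruences]%
{A short proof of three ``divergent'' Ramanujan-type supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the three ``divergent'' Ramanujan-type supercongruences of
Guillera and Zudilin from telescoping and a single classical congruence,
that of Wolstenholme. Replacing the parameter $1/2$ by a $p$-adically
close positive integer reduces two of them to the evaluations
$1+1+\dots+1=M$ and $1+3+\dots+(2M-1)=M^2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The supercongruences
\begin{align}
\sum_{n=0}^{p-1}\frac{(\frac12)_n^3}{n!^3}(3n+1)2^{2n}
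&\equiv p\pmod{p^3} \quad\text{for $p>2$},
\label{A}
\\
\sum_{n=0}^{p-1}\frac{(\frac12)_n^5}{n!^5}(10n^2+6n+1)(-1)^n2^{2n}
&\equiv p^2\pmod{p^5} \quad\text{for $p>3$},
\label{B}
\\
\sum_{n=0}^{p-1}\frac{(\frac12)_n^3}{n!^3}(3n+1)(-1)^n2^{3n}
&\equiv(-1)^{(p-1)/2}p\pmod{p^3} \quad\text{for $p>2$}
\label{C}
\end{align}
were established by Guillera and Zudilin~\cite{GZ} as arithmetic
counterparts of divergent series for $1/\pi$ and $1/\pi^2$.
Here and below $p=2m+1$ is an odd prime, $(x)_n=x(x+1)\dotsb(x+n-1)$
with $(x)_0=1$, and congruences are read in the ring $\mathbb Z_p$ of
$p$-adic integers.

For $m<n<p$ the product $(\frac12)_n$ contains the factor $\frac p2$,
while $n!$ is prime to~$p$. The terms with $n>m$ therefore vanish to the
stated moduli, and the second assertion of the following theorem is
equivalent to the first.

\begin{maintheorem}[Guillera and Zudilin]
The supercongruences \eqref{A}--\eqref{C} hold. They also hold with the
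sums truncated at $n=(p-1)/2$.
\end{maintheorem}

The proofs in~\cite{GZ} have two stages. A Wilf--Zeilberger (WZ)
pair~\cite{WZ} first moves a parameter from $\frac12$ to~$\frac p2$.
This leaves a new sum, which has to be evaluated by other means.
For \eqref{A} and~\eqref{B} the second stage requires
\begin{equation}
\sum_{n=1}^{m}\frac1n\binom{2n}n\equiv0\pmod p
\quad\text{and}\quad
\sum_{n=1}^{m}\frac{(-1)^n}{n^2}\binom{2n}n\equiv0\pmod p,
\label{aux}
\end{equation}
valid for $p>3$ and $p>5$, respectively. The former is deduced from an
identity of Staver. The latter is a result of Tauraso~\cite{Ta}, which
rests on an identity proved by Almkvist and Granville~\cite{AG}.
For~\eqref{C}, three further sums are expressed through Fermat quotients.

The second stage is still present in Guo's $q$-analogue
of~\eqref{A} in~\cite{Guo} and in the refinements of~\eqref{A} by
Mao and Zhang~\cite{MZ} and by Wang and Hu~\cite{WH}. Guo and
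Schlosser~\cite{GS} approach~\eqref{A} through transformations of basic
hypergeometric series instead, and Mao~\cite{Ma} extends~\eqref{B} to
prime powers by the WZ method. The congruence~\eqref{C} was refined by
Chen, Xie and He~\cite{CXH}. The shortest proof of it that we know is the
case $q=1$ of~\cite[Section~4]{Guo}, which combines a WZ-pair due to
B.~He with the congruences of Babbage and Morley.

Our proof of \eqref{A} and~\eqref{B} has no second stage. We keep the
WZ-pairs of~\cite{GZ}, but regard each sum as a polynomial in the
parameter, with coefficients in~$\mathbb Z_p$. The value $\frac12$ may
then be replaced by the integer $(p^5+1)/2$, and from an integer the
parameter can be moved all the way to~$0$, where the sum vanishes.
In particular, \eqref{aux} and the identities behind it are not needed.
For~\eqref{C} the gain is smaller: we follow Guo's argument and only
remove its appeal to Morley's congruence. As a result, the arithmetic of
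all three cases is contained in Lemma~\ref{l1} below, and no outside
result is quoted in the proof.

Several ingredients have been used before. Approximating a $p$-adic
argument by positive integers is the standard device behind Morita's
gamma function~\cite{Mo}. Recurrences in a $p$-adic parameter are applied
to truncated sums by Z.-H.~Sun (see, for example,~\cite{SH}). The
polynomial $S$ of Section~\ref{s3} occurs, up to signs, in an identity
of Mao and Z.-W.~Sun used in~\cite[Section~2]{MZ}, and a sum of squared
binomial coefficients like the one we meet underlies Z.-W.~Sun's
treatment~\cite{SW} of $\sum_n(21n+8)\binom{2n}n^3$.

Section~\ref{s2} contains two elementary lemmas, and Section~\ref{s3}
proves the theorem. Section~\ref{s4}, which is not needed for the proof,
records what else the argument gives.

\section{Precongruences and telescoping}
\label{s2}

Put
$$
B(x)=\frac{(x+1)_{p-1}}{(p-1)!}=\prod_{j=1}^{p-1}\frac{x+j}j.
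$$
The first lemma is classical; it goes back to Babbage, Wolstenholme and
Glaisher.

\begin{lemma}
\label{l1}
Let $x\in\mathbb Z_p$. If $p\nmid x$, then $B(x)\equiv0\pmod p$.
If $p\mid x$, then $B(x)\equiv1\pmod{p^2}$, and this holds modulo~$p^3$
when $p>3$.
\end{lemma}

\begin{proof}
If $p\nmid x$, then one of $x+1,\dots,x+p-1$ is divisible by~$p$.
If $p\mid x$, then $p^2\mid x(x+p)$, and pairing $j$ with $p-j$ gives
$$
B(x)=\prod_{j=1}^m\biggl(1+\frac{x(x+p)}{j(p-j)}\biggr)
\equiv1-x(x+p)\sum_{j=1}^m\frac1{j^2}\pmod{p^3}.
$$
Inversion permutes the quadratic residues $1^2,\dots,m^2$ modulo~$p$.
Hence the last sum is congruent modulo~$p$ to
$\sum_{j=1}^mj^2=p(p^2-1)/24$, which is a multiple of~$p$ for $p>3$.
\end{proof}

\begin{lemma}
\label{l2}
For any sequence $u_0,u_1,\dots$, with $u_{-1}=0$, we have
$$
\sum_{n=0}^{p-1}\binom{2n}n\bigl((4n+2)u_n-nu_{n-1}\bigr)
=2pB(p)\,u_{p-1}.
$$
\end{lemma}

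\begin{proof}
Since $(4n+2)\binom{2n}n=(n+1)\binom{2n+2}{n+1}$, the sum telescopes to
$p\binom{2p}pu_{p-1}$, and $\binom{2p}p=2B(p)$.
\end{proof}

\section{Proofs of the supercongruences}
\label{s3}

\begin{proof}[Proof of \textup{\eqref{A}} and \textup{\eqref{B}}]
Let
\begin{alignat*}{2}
f_n(x)&=(3n+2x)\frac{(x)_n^2}{n!^2}, &\quad
u_n&=\frac{(x+1)_n^2}{n!^2},
\\
g_n(x)&=(-1)^n(5n^2+6nx+2x^2)\frac{(x)_n^4}{n!^4}, &\quad
v_n&=(-1)^n(n+2x+1)\frac{(x+1)_n^4}{n!^4},
\end{alignat*}
and $u_{-1}=v_{-1}=0$. The polynomials
$$
S(x)=\sum_{n=0}^{p-1}\binom{2n}nf_n(x)
\quad\text{and}\quad
T(x)=\sum_{n=0}^{p-1}\binom{2n}ng_n(x)
$$
lie in $\mathbb Z_p[x]$ and vanish at $x=0$. Because
$\binom{2n}n=4^n(\frac12)_n/n!$, the sums in \eqref{A} and~\eqref{B} are
$S(\frac12)$ and $2T(\frac12)$.

The WZ relations read
\begin{align*}
f_n(x+1)-f_n(x)&=(4n+2)u_n-nu_{n-1},
\\
g_n(x+1)-g_n(x)&=(4n+2)v_n-nv_{n-1}.
\end{align*}
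To check them, write $(x)_n/n!=xw$. Then $(x+1)_n/n!=(n+x)w$ and, for
$n\ge1$, $(x+1)_{n-1}/(n-1)!=nw$. After division by $w^2$ and
$(-1)^nw^4$, respectively, the relations become the identities
\begin{align*}
(2x-n)(n+x)^2&=(3n+2x)x^2-n^3,
\\
(n^2-2nx+2x^2)(n+x)^4&=(5n^2+6nx+2x^2)x^4+(n+2x)n^5.
\end{align*}
Lemma~\ref{l2} now yields
\begin{equation}
\begin{aligned}
S(x+1)-S(x)&=2pB(p)\,B(x)^2,
\\
T(x+1)-T(x)&=2pB(p)\,(p+2x)B(x)^4.
\end{aligned}
\label{diff}
\end{equation}

Let $a$ be a positive integer, put $M=\lceil a/p\rceil$, and
sum~\eqref{diff} over $x=0,1,\dots,a-1$. By Lemma~\ref{l1}, the terms with
$p\nmid x$ vanish modulo $p^3$ and~$p^5$, respectively. In the remaining
terms $x=jp$ with $0\le j<M$, and the same lemma allows us to replace each
value of~$B$ by~$1$. Thus
\begin{equation}
\begin{aligned}
S(a)&\equiv2p\sum_{j=0}^{M-1}1=2pM\pmod{p^3} &&\text{for $p>2$},
\\
T(a)&\equiv2p^2\sum_{j=0}^{M-1}(2j+1)=2p^2M^2\pmod{p^5} &&\text{for $p>3$}.
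\end{aligned}
\label{count}
\end{equation}
Take $a=(p^5+1)/2$. Then $a\equiv\frac12\pmod{p^5}$ and $2M=p^4+1$, so that
$$
S(\tfrac12)\equiv S(a)\equiv p\pmod{p^3}
\quad\text{and}\quad
2T(\tfrac12)\equiv2T(a)\equiv p^2\pmod{p^5}
$$
for $p>2$ and $p>3$, respectively.
\end{proof}

\begin{proof}[Proof of \textup{\eqref{C}}]
For integers $n\ge-1$ and $k\ge0$ let
$$
c(n,k)=\frac{(-2)^n(\frac12)_{n-k}^2}{4^k\,n!\,(n-2k)!}
\quad\text{if $2k\le n$},
\qquad
c(n,k)=0\quad\text{otherwise}.
$$
The $n$th term of~\eqref{C} is $\binom{2n}n(3n+1)c(n,0)$. In this
notation He's WZ relation is, for $n,k\ge0$,
\begin{multline}
2(3n-2k+1)c(n,k)-2(3n-2k-1)c(n,k+1)
\\
=(4n+2)c(n,k)-nc(n-1,k).
\label{He}
\end{multline}
To check it, put $r=n-2k$ and $d=n+r-1$, an odd number. If $r<0$, every
term is zero. If $r\ge0$, then
$$
c(n,k+1)=\frac{r(r-1)}{d^2}\,c(n,k),
\qquad
c(n-1,k)=-\frac{2nr}{d^2}\,c(n,k),
$$
and \eqref{He} follows from $(2n+r-1)(r-1)=d^2-n^2$.

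Summed over $k\ge0$, the left-hand side of~\eqref{He} telescopes to
$2(3n+1)c(n,0)$. Hence Lemma~\ref{l2}, applied to $u_n=\sum_kc(n,k)$,
shows that the sum in~\eqref{C} equals
$$
pB(p)\sum_{k=0}^mc(p-1,k).
$$
For $k<m$ the product $(\frac12)_{p-1-k}$ contains the factor~$\frac p2$,
so $p^2\mid c(p-1,k)$. The remaining term is
$$
c(p-1,m)=\frac{(\frac12)_m^2}{(2m)!}
=(-1)^m\frac{(\frac12-m)_{2m}}{(2m)!}=(-1)^mB(-\tfrac p2).
$$
Since $B(p)\equiv B(-\frac p2)\equiv1\pmod{p^2}$ by Lemma~\ref{l1}, the
sum in~\eqref{C} is congruent to $(-1)^mp$ modulo~$p^3$.
\end{proof}

A similar half-integer binomial coefficient takes the place of Morley's
congruence, for a different sum, in~\cite[Section~3]{WH}.

\section{Further ``divergent'' supercongruences}
\label{s4}

The value $\frac12$ entered the proof of \eqref{A} and~\eqref{B} only at
the last step. For any $x\in\mathbb Z_p$ let $x'=(x+\ell)/p$, where
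$\ell\in\{0,1,\dots,p-1\}$ is determined by $p\mid x+\ell$; this is
Dwork's dash operation. If $a$ is a positive integer with
$a\equiv x\pmod{p^5}$, then $\lceil a/p\rceil\equiv x'\pmod{p^4}$, and
\eqref{count} gives
\begin{equation}
S(x)\equiv2px'\pmod{p^3}
\quad\text{and}\quad
T(x)\equiv2(px')^2\pmod{p^5}
\label{general}
\end{equation}
for $p>2$ and $p>3$, respectively.

The choice $x=p$ explains the role of~\eqref{aux}. Here $x'=1$, and the
right-hand sides of~\eqref{general} are just the terms with $n=0$.
For $0<n<p$ we have $(p)_n/n!\equiv p/n\pmod{p^2}$, so the other terms give
$$
3\sum_{n=1}^{p-1}\frac1n\binom{2n}n\equiv0\pmod p
\quad\text{and}\quad
5\sum_{n=1}^{p-1}\frac{(-1)^n}{n^2}\binom{2n}n\equiv0\pmod p.
$$
As $p\mid\binom{2n}n$ for $m<n<p$, we recover~\eqref{aux}. The auxiliary
congruences of~\cite{GZ} and the supercongruences deduced from them are
thus two specializations of~\eqref{general}.

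The argument also adapts to prime powers. Let $p>3$ and $N=p^e$ with
$e\ge1$, and define $T_N$ and $B_N$ as $T$ and~$B$, with $N$ in place
of~$p$. The derivation of~\eqref{diff} did not use primality, so for every
positive integer~$a$,
$$
T_N(a)=2NB_N(N)\sum_{k=0}^{a-1}(N+2k)B_N(k)^4.
$$
From $kB_N(k)=N\binom{k+N-1}N$ we see that $N$ divides $(N+2k)B_N(k)$,
and that $p$ divides $B_N(k)$ unless $N\mid k$. Modulo $N^2p^3$, only the
terms with $k=jN$ therefore contribute to $T_N(a)$. In
$$
B_N(jN)=\prod_{i=1}^{(N-1)/2}\biggl(1+\frac{j(j+1)N^2}{i(N-i)}\biggr)
$$
the factors with $p^{e-1}\mid i$ multiply to $B(jp)$, and the others are
$1$ modulo~$p^4$. Hence $B_N(jN)\equiv1\pmod{p^3}$ and
$T_N(a)\equiv2N^2\lceil a/N\rceil^2\pmod{N^2p^3}$. For $a=(p^s+1)/2$, both
$a$ and $\lceil a/N\rceil$ tend $p$-adically to~$\frac12$ as $s\to\infty$.
By continuity of the polynomial~$T_N$,
$$
\sum_{n=0}^{p^e-1}\frac{(\frac12)_n^5}{n!^5}(10n^2+6n+1)(-1)^n2^{2n}
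\equiv p^{2e}\pmod{p^{2e+3}} \quad\text{for $p>3$}.
$$
This is the full-range case of the conjecture recorded
in~\cite[Conjecture~1.2]{Ma}. We do not treat its other case, in which
the sum stops at $(p^e-1)/2$.

\end{document}
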